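\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{Def}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RO}{\R_{+}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cov}{\operatorname{Cov}}

\title{Negative association and negative regression\\ for nested Orlicz balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pilipczuk and Wojtaszczyk proved that the absolute values of the coordinates of a uniform point in a generalized Orlicz ball are negatively associated. We extend this to Orlicz sums of Orlicz spaces and to a class of measures indexed by trees. In particular the property holds for the balls of $\ell_p^k(\ell_q^m)$ in all dimensions exactly when $p\geq q$. The conclusion is also stronger, even for ordinary Orlicz balls: the slack in the inequality defining the ball can be added as one more variable.

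For Orlicz balls nested to an arbitrary depth we prove negative regression, by means of a monotone coupling, and deduce comparison inequalities with independent variables.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Notation}

We write $\RO=[0,\infty)$ and $x_I=(x_i)_{i\in I}$. The words \emph{increasing} and \emph{decreasing} are meant in the weak sense, and coordinate by coordinate for functions of several variables. A random vector $Y$ is \emph{negatively associated} if
$$\cov\big(F(Y_I),G(Y_J)\big)\leq 0$$
for all disjoint sets of indices $I,J$ and all bounded increasing Borel functions $F,G$.

A \emph{Young function} is a convex lower semicontinuous function $f:\RO\to[0,\infty]$ which vanishes at $0$ but not identically. We put $f(\infty)=\infty$. By a \emph{log-concave measure on $\RO$} we mean a Dirac mass or a measure with a log-concave density.

Let $T$ be a finite rooted tree with root $o$ and leaves $1,\ldots,n$. The other vertices, among them the root, are called \emph{inner}. Two leaves with the same parent are \emph{siblings}. Attach a Young function $f_v$ to each vertex $v\neq o$, and for $x\in\RO^n$ define recursively
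\begin{equation}\label{sv}
s_i(x)=x_i\ \text{ for a leaf }i,\qquad s_v(x)=\sum_{c\text{ child of }v}f_c(s_c(x))\ \text{ for inner }v.
\end{equation}
All the functions $s_v$ are convex and increasing. We abbreviate $S=s_o$. The set
$$K=\{x\in\R^n: S(|x_1|,\ldots,|x_n|)\leq1\},$$
assumed to have positive volume, is a \emph{nested Orlicz ball}. If all leaves are children of the root, $K$ is a \emph{generalized Orlicz ball}.

\begin{Def}\label{defmeasure}
Let $\nu_1,\ldots,\nu_n$ be log-concave measures on $\RO$. Let $\psi_o$ be a Young function, and for every other inner vertex $v$ let $\psi_v$ be a Young function or zero. The probability measure
$$d\mu(x)=\frac1Z\prod_{v\text{ inner}}e^{-\psi_v(s_v(x))}\prod_{i=1}^n d\nu_i(x_i),$$
where we assume $0<Z<\infty$, is called a \emph{nested Orlicz measure}.
\end{Def}

If $X$ is uniform on $K$, then the law of $(|X_1|,\ldots,|X_n|)$ is of this form. Indeed, let each $\nu_i$ be the Lebesgue measure, let $\psi_o$ be $0$ on $[0,1]$ and $\infty$ elsewhere, and let the other $\psi_v$ vanish. \emph{Conditioning on $X_i=t$} will always mean replacing $\nu_i$ by $\delta_t$; this is allowed when the new normalizing constant is positive and finite. The class of nested Orlicz measures is closed under this operation, and under conditioning on boxes.

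\subsection{Results}

Ball and Perissinaki \cite{BP} proved the subindependence of coordinate slabs in $\ell_p^n$ balls. Wojtaszczyk \cite{W1} showed that the squares of the coordinates are negatively correlated in generalized Orlicz balls, but not in all unconditional convex bodies. The main theorem of Pilipczuk and Wojtaszczyk \cite{PW} says that $(|X_1|,\ldots,|X_n|)$ is negatively associated for $X$ uniform on a generalized Orlicz ball. Wojtaszczyk \cite{W2} then simplified the proof and extended the result to densities
\begin{equation}\label{old}
m\Big(\sum_i f_i(x_i)\Big)\prod_i w_i(x_i)
\end{equation}
on $\RO^n$, with $w_i$ log-concave and $m$ log-concave, decreasing and compactly supported. As far as we know, this is still the most general result of its kind, apart from taking products of such measures (see \cite{BMM}). In all these cases the coordinates interact through a single sum. Our first theorem allows a nonlinear combination of many sums.

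\begin{thm}\label{twolevel}
Let $B_1,\ldots,B_k$ be a partition of $\{1,\ldots,n\}$, let $f_1,\ldots,f_n$ and $\Phi_1,\ldots,\Phi_k$ be Young functions, and put
$$N(x)=\sum_{b=1}^k\Phi_b\Big(\sum_{i\in B_b}f_i(|x_i|)\Big).$$
If $X$ is uniformly distributed on $\{N\leq1\}$, then the vector
$$\big(|X_1|,\ldots,|X_n|,\,1-N(X)\big)$$
is negatively associated.
\end{thm}

The theorem of \cite{PW} is obtained by taking $\Phi_b(t)=t$ and discarding the last coordinate. The basic new examples are the mixed norm balls
$$B_{p,q}^{k,m}=\Big\{(y_1,\ldots,y_k)\in(\R^m)^k:\ \sum_{b=1}^k\|y_b\|_q^p\leq1\Big\}.$$
For $p\neq q$ and $k,m\geq2$ these are not generalized Orlicz balls (Remark \ref{notorlicz}). We find the exact range of exponents for them.

\begin{thm}\label{mixed}
Let $0<p,q<\infty$ and let $X$ be uniformly distributed on $B_{p,q}^{k,m}$. If $p\geq q$, then the absolute values of the coordinates of $X$ are negatively associated for all $k$ and $m$. If $p<q$ and $m\geq2$, then for all large $k$ the squares of two coordinates from the same block have positive covariance.
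\end{thm}

Both positive results come from the following theorem, which is the main result of the paper.

\begin{thm}\label{main}
Let $X$ be distributed according to a nested Orlicz measure satisfying
\begin{enumerate}
\item[{\rm(L)}] $f_v$ is linear for each vertex $v\neq o$ which has a grandchild.
\end{enumerate}
Then $(X_1,\ldots,X_n,-S(X))$ is negatively associated.
\end{thm}

Condition (L) is empty for trees of height at most two. Height one covers the densities (\ref{old}), and height two gives Theorem \ref{twolevel}. Deeper trees give, for instance, the intersections of Orlicz cylinders
$$\Big\{x:\ \sum_{i\in B}f_i(|x_i|)\leq r_B\ \text{ for all }B\in\mathcal L\Big\},$$
where $\mathcal L$ contains $\{1,\ldots,n\}$ and any two sets in $\mathcal L$ are disjoint or nested.

Our last theorem puts no restriction on the tree or on the functions.

\begin{thm}\label{coupling}
Let $\mu$ be any nested Orlicz measure, let $i$ be a leaf, and let $t\leq t'$ be two values on which $X_i$ can be conditioned. There is a coupling $(X,X')$ of $\mu(\cdot\,|X_i=t)$ and $\mu(\cdot\,|X_i=t')$ such that almost surely
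$$X_j'\leq X_j\ \text{ for all }j\neq i,\qquad s_v(X')\geq s_v(X)\ \text{ for all ancestors }v\text{ of }i.$$
\end{thm}

Changing one coordinate at a time, we see that every nested Orlicz measure has the \emph{negative regression} property: for disjoint $I$ and $J$, the law of $X_J$ given $X_I=x_I$ decreases stochastically as $x_I$ increases. For generalized Orlicz balls the first half of Theorem \ref{coupling} is contained in the arguments of \cite{PW,W2}. The second half says in that case that
$$\sum_{j\neq i}\big|f_j(X_j)-f_j(X_j')\big|\leq f_i(t')-f_i(t),$$
which is a continuous counterpart of the stochastic covering property of Pemantle and Peres \cite{PP}. For trees of height one with linear $f_i$, statements like Theorems \ref{main} and \ref{coupling} go back to Efron \cite{Ef} and to Joag-Dev and Proschan \cite{JP}.

We do not know whether (L) can be removed from Theorem \ref{main}. Theorem \ref{coupling} does not settle this, since Su and Hu \cite{SH} have shown that negative regression does not imply negative association.

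The paper is arranged as follows. Section 2 contains the approximation arguments and a one-dimensional lemma. Section 3 deals with mixed norm balls. Section 4 outlines the general argument and prepares its tools. Theorem \ref{coupling} is proved in Section 5, and Theorem \ref{main} in Section 6.

\subsection{Motivations}

In \cite{PW} negative association is used to compare the coordinates with independent random variables, through the inequalities of Shao \cite{Sh}. Theorem \ref{coupling} is enough to carry these comparisons over to every depth. Call $h:\RO^n\to\R$ \emph{supermodular} if, for each $i$ and $t\leq t'$, the increment of $h$ between $x_i=t$ and $x_i=t'$ is an increasing function of the other variables.

\begin{cor}\label{comparison}
Let $X$ be uniformly distributed on a nested Orlicz ball, and let $X_1^\star,\ldots,X_n^\star$ be independent, with $X_i^\star$ distributed as $X_i$. Then
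$$\E h(|X_1|,\ldots,|X_n|)\leq\E h(|X_1^\star|,\ldots,|X_n^\star|)$$
for every continuous supermodular $h$. In particular, for real $a_i$, convex $\phi:\R\to\R$ and even positive integers $r$,
$$\E\phi\Big(\sum_i|a_iX_i|\Big)\leq\E\phi\Big(\sum_i|a_iX_i^\star|\Big),\qquad
\E\Big(\sum_i a_iX_i\Big)^r\leq\E\Big(\sum_i a_iX_i^\star\Big)^r.$$
\end{cor}

\begin{proof}
We use the standard argument of replacing the variables one by one (compare \cite{Sh}). Let $Y_i=|X_i|$. Fix $i$ and numbers $y_1,\ldots,y_{i-1}$, and put
$$H(t,u)=\E\big[h(y_1,\ldots,y_{i-1},t,Y_{i+1},\ldots,Y_n)\,\big|\,Y_i=u\big].$$
For $t\leq t'$ the difference $H(t',u)-H(t,u)$ decreases in $u$, by Theorem \ref{coupling}. So if $U,U'$ are independent copies of $Y_i$, then
$$H(U,U)+H(U',U')\leq H(U,U')+H(U',U),$$
and $\E H(U,U)\leq\E H(U',U)$. Thus, once the first $i-1$ variables have been replaced by independent copies, replacing the $i$-th does not decrease the expectation. This proves the first claim.

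The functions $\phi(\sum|a_i|y_i)$ and $\prod y_i^{2\alpha_i}$ are supermodular on $\RO^n$. The first of them gives the inequality for $\phi$. The second gives the moment inequality after expanding the power, since terms with an odd exponent have mean zero on both sides.
\end{proof}

\section{Easy facts}

We use four classical results.
\begin{itemize}
\item (Chebyshev) An increasing and a decreasing function of one real random variable have non-positive covariance.
\item (Pr\'ekopa \cite{Pr}) Integrating out some of the variables of a log-concave function gives a log-concave function.
\item (Borell \cite{Bo}) Probability measures with log-concave densities are log-concave, and so are their weak limits. A log-concave probability measure carried by a line is a Dirac mass or has a log-concave density on that line.
\item (Strassen \cite{St}) If $\E F(Y')\leq\E F(Y)$ for all bounded increasing Borel functions $F$ on $\R^d$, then $Y$ and $Y'$ can be coupled so that $Y'\leq Y$.
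\end{itemize}

\subsection{Simplifying}

Both in the definition of negative association and in Strassen's theorem it is enough to consider bounded continuous functions. Indeed, a bounded increasing Borel function is, up to an additive constant, an integral of indicators of increasing Borel sets. Such a set is approximated in measure from inside by closed increasing sets $A=C+\RO^d$ with $C$ compact. Finally, $\1_A$ is the limit of the increasing functions $(1-k\operatorname{dist}(\cdot,A))_+$.

It will be convenient to work with positive continuous densities.

\begin{Def}
A \emph{regular system} on a tree $T$ consists of
\begin{itemize}
\item a log-concave probability measure $\nu_i$ with compact support $\Delta_i\subset\RO$ for each leaf $i$;
\item a convex strictly increasing function $f_v:\RO\to\RO$ for each $v\neq o$ (we do not require $f_v(0)=0$);
\item a log-concave decreasing function $w_v:\RO\to(0,\infty)$ for each inner $v$.
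\end{itemize}
The functions $s_v$ are given by (\ref{sv}). The \emph{law} of the system is the probability measure proportional to $\rho(x)\prod_i d\nu_i(x_i)$, where $\rho=\prod_v w_v(s_v)$.
\end{Def}

All the functions in this definition are continuous. In a regular system one can condition on $X_i=t$ for every $t\geq0$, and conditional expectations of continuous functions depend continuously on $t$. For a closed interval $U\subset\Delta_i$ we denote by $\nu_i^U$ the measure $\nu_i$ conditioned on $U$. If $U$ is a point, this is the Dirac mass at that point. The measure $\nu_i^U$ is log-concave, and it is a weakly continuous function of the endpoints of $U$.

\begin{lemma}\label{approx}
It suffices to prove Theorems \ref{main} and \ref{coupling} for the laws of regular systems.
\end{lemma}

\begin{proof}
For a Young function $f$ put $f^k(t)=\inf_{0\leq u\leq t}\big(f(u)+k(t-u)\big)$. This function is finite, convex and increasing, and it is linear if $f$ is. By lower semicontinuity $f^k\uparrow f$. Moreover,
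\begin{equation}\label{diag}
t_k\uparrow t\in[0,\infty]\quad\Longrightarrow\quad f^k(t_k)\uparrow f(t).
\end{equation}
To see this, note that $f(t)\geq\lim_k f^k(t_k)\geq\lim_k f^l(t_k)=f^l(t)$ for every $l$, where $f^l(\infty)=\infty$ for large $l$. For the zero function we put $f^k=0$.

Given a nested Orlicz measure, consider the regular system with the functions $f_v^k(t)+\eps t$, the weights $w_v=\exp(-\psi_v^k)$, and the normalized restrictions of the $\nu_i$ to $[0,M]$. It satisfies (L) if the original measure does. Let $\eps\to0$, then $k\to\infty$, then $M\to\infty$. We claim that the joint law of $X$ and all the $s_v(X)$ converges weakly to the original one.

The first limit is handled by continuity. In the second, (\ref{diag}) shows that the approximating $s_v$ increase to the original ones, and that $\rho\leq1$ decreases to $\prod e^{-\psi_v(s_v)}$. Where this product is positive, all the $s_v$ are finite. So dominated convergence applies. The third limit uses only $Z<\infty$. The same argument works with $\nu_i$ replaced by $\delta_t$ or $\delta_{t'}$.

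By the remarks above, both theorems amount to inequalities between expectations of bounded continuous functions of $X$ and the $s_v(X)$. These pass to the limit.
\end{proof}

\subsection{A one-dimensional lemma}

The next lemma is Theorem \ref{coupling} for two variables. Its second half is a form of a known property of the reversed hazard rate order (see \cite[Section 1.B]{SS}).

\begin{lemma}\label{onedim}
Let $\nu$ be a compactly supported log-concave probability measure on $\RO$. Let $f:\RO\to\RO$ be convex and strictly increasing, and let $w:\RO\to(0,\infty)$ be log-concave and decreasing. For $a\geq0$ let $Y_a$ have law proportional to $w(a+f(y))\,d\nu(y)$. If $a\leq a'$, then $Y_a$ and $Y_{a'}$ can be coupled so that
$$Y_{a'}\leq Y_a\qquad\text{and}\qquad a'+f(Y_{a'})\geq a+f(Y_a).$$
\end{lemma}

\begin{proof}
It is enough to prove each inequality in the sense of stochastic order. The quantile coupling of $Y_a$ and $Y_{a'}$ then realizes both, because $f$ is continuous and increasing.

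By log-concavity the ratio $w(a'+f(y))/w(a+f(y))$ decreases in $y$. This gives the first inequality.

For the second, let $\Lambda(u)=\nu\{y:f(y)\leq u\}$ for $u\in\R$. This function is increasing, and it is log-concave by Pr\'ekopa's theorem. Choose $M$ with $a'+f\leq M$ on the support of $\nu$. There is a finite measure $\kappa$ on $[0,M]$ with $w(s)=\kappa([s,M])$ for $0\leq s\leq M$. By Fubini's theorem,
$$\P\big(a+f(Y_a)\leq r\big)=\frac{\int\Lambda(\min(u,r)-a)\,d\kappa(u)}{\int\Lambda(u-a)\,d\kappa(u)},$$
and the same holds for $a'$. On the half-line where $\Lambda(u-a)>0$ define
$$\alpha(u)=\frac{\Lambda(u-a')}{\Lambda(u-a)},\qquad \beta(u)=\frac{\Lambda(\min(u,r)-a)}{\Lambda(u-a)},$$
and put $\alpha=0$ outside this half-line. The function $\beta$ is decreasing, and $\alpha$ is increasing by the log-concavity of $\Lambda$. In particular
$$\Lambda(\min(u,r)-a')\leq\alpha(u)\,\Lambda(\min(u,r)-a).$$
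Let $\tilde\E$ be the expectation with respect to the probability measure proportional to $\Lambda(u-a)\,d\kappa(u)$. Chebyshev's inequality gives
$$\P\big(a'+f(Y_{a'})\leq r\big)\leq\frac{\tilde\E\,\alpha\beta}{\tilde\E\,\alpha}\leq\tilde\E\,\beta=\P\big(a+f(Y_a)\leq r\big).\qedhere$$
\end{proof}

\section{The mixed norm ball case}

We deduce Theorem \ref{mixed} from Theorem \ref{main}. Its negative half shows that the convexity of the outer functions $\Phi_b$ cannot be dropped.

\begin{proof}[Proof of Theorem \ref{mixed}]
Let $p\geq q$. If $q\geq1$, apply Theorem \ref{twolevel} with $f_i(t)=t^q$ and $\Phi_b(t)=t^{p/q}$. If $q<1$, the vector $(|X_i|^q)_i$ is distributed according to a nested Orlicz measure of height two, with $f_i(t)=t$, $f_b(t)=t^{p/q}$ and the log-concave measures $d\nu_i(t)=t^{1/q-1}dt$. So Theorem \ref{main} applies to it, and negative association is preserved by increasing maps of the coordinates.

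For the second part, write $\mathcal R(Y)=\E Y_1^2Y_2^2/(\E Y_1^2\,\E Y_2^2)$. Let $V$ be a continuous $p$-homogeneous function on $\R^d$, positive away from the origin. If $\phi\geq0$ is $a$-homogeneous, the formula $e^{-V}=\int_0^\infty\1_{\{V\leq r\}}e^{-r}dr$ gives
$$\int\phi\, e^{-V}=\Gamma\Big(1+\frac{d+a}p\Big)\int_{\{V\leq1\}}\phi.$$
Hence, if $\xi$ has density proportional to $e^{-V}$ and $Y$ is uniform on $\{V\leq1\}$, then $\mathcal R(\xi)=A(d,p)\mathcal R(Y)$, where
$$A(d,p)=\frac{\Gamma(1+\frac dp)\,\Gamma(1+\frac{d+4}p)}{\Gamma(1+\frac{d+2}p)^2}=\prod_{j=1}^\infty\Big(1-\frac4{(d+2+jp)^2}\Big)^{-1}.$$
Apply this to $\sum_b\|y_b\|_q^p$ on $\R^{km}$, to $\|y\|_q^p$ on $\R^m$, and to $\|y\|_q^q$ on $\R^m$. The first two choices give the same $\mathcal R(\xi)$, since in the first the blocks of $\xi$ are independent. The last two have the same $Y$, and in the third $\mathcal R(\xi)=1$. Therefore
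$$\mathcal R(X)=\frac{A(m,p)}{A(m,q)\,A(km,p)}.$$
The product formula shows that $A(m,p)>A(m,q)$ for $p<q$, and that $A(km,p)\to1$ as $k\to\infty$. So $\mathcal R(X)>1$ for large $k$.
\end{proof}

\begin{rem}\label{notorlicz}\rm
In a generalized Orlicz ball, any two sections obtained by fixing the same pair of coordinates are comparable by inclusion. In $B_{p,q}^{k,m}$ with $k,m\geq2$, fix the first coordinates of the first two blocks at $(a,0)$ and then at $(0,a)$, where $0<a<1$. Along the axes of the second coordinates of these blocks, the first section extends to $(1-a^q)^{1/q}$ and $(1-a^p)^{1/p}$ respectively. For the second section these two numbers are exchanged. If $p\neq q$, neither section contains the other.
\end{rem}

\section{The general case --- operations on trees, lens sets}

\subsection{Idea of the proof}

The proofs in \cite{PW,W2} repeatedly replace two coordinates by one, by localizing them to a line of non-negative slope. On a tree this is possible only for siblings. That turns out to be enough for Theorem \ref{coupling}, provided we keep track of the sums $s_v$ along with the coordinates. The information on $s_v$ is what allows the induction to pass from a vertex to its parent.

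For negative association localization is not enough. The arguments of $F$ and $G$ may be interleaved in every block, and then there is nothing left to merge. At that point we use an idea of Feder and Mihail \cite{FM} from the theory of matroids (see also \cite{KN}): split the space along a coordinate which is non-negatively correlated with $F$. In their setting such a coordinate exists because the sum of all the coordinates is constant. In ours we show that $F$ is non-negatively correlated with $S$. We also show that if no suitable split existed, the covariances of $F$ with the blocks of $S$ would add up to a negative number.

\subsection{Operations on regular systems}

Each of the following operations produces regular systems with fewer vertices.

\medskip\noindent\textbf{Contracting.} Suppose the only child of a vertex $v\neq o$ is a leaf $i$. Remove $v$ and attach $i$ to the parent of $v$. Replace $f_i$ by $f_v\circ f_i$, and $\nu_i$ by the normalization of $w_v(f_i(x))\,d\nu_i(x)$. This changes neither the law of $X$ nor the functions $s_u$ at the remaining vertices. If no contraction is possible, then either all leaves are children of the root, or a deepest inner vertex is different from the root and has at least two children, all of them leaves.

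\medskip\noindent\textbf{Merging.} A \emph{rising segment} is a set $\{c+ud:0\leq u\leq u_0\}$ with $c,d\in\RO^2$, $d\neq0$ and $u_0\geq0$. Let $j,k$ be siblings, and let $\nu$ be a log-concave probability measure on a rising segment. Replace $\nu_j\otimes\nu_k$ by $\nu$. The result is the law of a regular system in which $j$ and $k$ have become one leaf, with coordinate $u$ and with the convex strictly increasing function
$$u\mapsto f_j(c_1+ud_1)+f_k(c_2+ud_2).$$
An increasing function of $(x_j,x_k)$ becomes an increasing function of $u$. The values of $s_v$ at inner vertices are unchanged, and (L) is preserved.

\medskip\noindent\textbf{Cutting.} Let $v\neq o$ be an inner vertex. The \emph{upper system} is obtained by deleting all descendants of $v$, so that $v$ becomes a leaf. We shall always condition on the value of this leaf, so its measure is irrelevant. Let $\rho^{\rm up}$ be the function $\rho$ of the upper system, and let $C$ be the set of leaves of $T$ which are not below $v$. The \emph{lower system} is the subtree rooted at $v$, with $w_v$ replaced by
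$$W(z)=w_v(z)\int\rho^{\rm up}(z,x_C)\prod_{j\in C}d\nu_j(x_j).$$
The integrand is positive, log-concave in $(z,x_C)$ and decreasing in $z$. By Pr\'ekopa's theorem $W$ is an admissible weight. The coordinates below $v$ are distributed according to the law of the lower system. Given these coordinates, $X_C$ is distributed as in the upper system, conditioned on the leaf $v$ having the value $s_v(X)$.

\subsection{Lens sets and the $\Theta$ lemma}

The following localization lemma is a version of the one in \cite{W2}. The condition ($\Theta$) and the use of lens-shaped sets originate in \cite{PW}, and the bisection method goes back to Lov\'asz and Simonovits \cite{LS}. We include a proof of the form we need.

\begin{lemma}\label{theta}
Let $\nu_1,\nu_2$ be log-concave probability measures with compact supports $\Delta_1,\Delta_2\subset\RO$, and let $\omega=\nu_1\otimes\nu_2$. Let $\eta,\sigma,\tau$ be continuous functions on $\Delta_1\times\Delta_2$ with $\eta>0$. Assume that
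\begin{enumerate}
\item[$(\Theta)$] for each closed interval $U\subset\Delta_2$, possibly a point, the function
$$\theta(x,U)=\frac{\int\sigma(x,y)\,d\nu_2^U(y)}{\int\eta(x,y)\,d\nu_2^U(y)}$$
decreases in $x$, and the same holds with the two coordinates exchanged.
\end{enumerate}
If $\int\sigma\,d\omega=0$ and $\int\tau\,d\omega>0$, then there is a log-concave probability measure $\nu$ on a rising segment in $\Delta_1\times\Delta_2$ with $\int\sigma\,d\nu=0$ and $\int\tau\,d\nu>0$.
\end{lemma}

\begin{proof}
If $\nu_1$ or $\nu_2$ is a Dirac mass, take $\nu=\omega$. Otherwise $\omega$ has a log-concave density which is positive inside the rectangle $\Delta_1\times\Delta_2$.

Call a compact convex subset of the rectangle a \emph{lens set} if it is closed under coordinate-wise maxima and minima. The rectangle is a lens set. A line of slope in $[0,\infty]$ divides a lens set into two lens sets, since both closed half-planes are closed under these operations. If $D$ is a lens set, then both endpoints of its vertical section $D_x$ are increasing functions of $x$.

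By $(\Theta)$ for one-point intervals, $\sigma(x,y)/\eta(x,y)$ decreases in $y$. The number $\theta(x,U)$ is the average of this function over $U$ with respect to $\eta(x,y)\,d\nu_2(y)$. So it decreases when the endpoints of $U$ move to the right. For $x\leq x'$ in the projection of $D$ we get
$$\theta(x,D_x)\geq\theta(x',D_x)\geq\theta(x',D_{x'}).$$
Thus $\int_{D_x}\sigma(x,y)\,d\nu_2(y)$ is the product of a non-negative and a decreasing function of $x$. The same argument applies to horizontal sections. Consequently, if $\int_D\sigma\,d\omega=0$, then for all $a,b$
\begin{equation}\label{signs}
\int_{D\cap\{x\leq a\}}\sigma\,d\omega\geq0\geq\int_{D\cap\{y\geq b\}}\sigma\,d\omega.
\end{equation}

Let $(a,b)$ be an interior point of such a set $D$, and for $0\leq\alpha\leq\pi/2$ consider the half-plane
$$H_\alpha=\{(x-a)\sin\alpha\leq(y-b)\cos\alpha\}.$$
By (\ref{signs}) and continuity, $\int_{D\cap H_\alpha}\sigma\,d\omega=0$ for some $\alpha$. The boundary of $H_\alpha$ then divides $D$ into two lens sets with non-empty interiors, and $\sigma$ has integral zero over each. On at least one of them the $\omega$-average of $\tau$ is at least as large as on $D$.

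Enumerate the rational points of the plane as $z_1,z_2,\ldots$, and let $D_0$ be the rectangle. If $z_l$ is an interior point of $D_{l-1}$, divide $D_{l-1}$ through $z_l$ as above and let $D_l$ be a part with the larger average of $\tau$. Otherwise let $D_l=D_{l-1}$. The set $D_\infty=\bigcap_l D_l$ is a non-empty lens set with no rational interior point. So it is a segment or a point, and it is rising because it is closed under maxima.

Let $\nu$ be a weak limit point of the normalized restrictions of $\omega$ to $D_l$. It is log-concave and carried by $D_\infty$. Since $\sigma$ and $\tau$ are continuous, $\int\sigma\,d\nu=0$ and $\int\tau\,d\nu\geq\int\tau\,d\omega>0$.
\end{proof}

\section{The coupling theorem}

By Lemma \ref{approx} and Strassen's theorem, Theorem \ref{coupling} follows from the next proposition. Let $\mathcal A(i)$ denote the set of ancestors of $i$, including the root and excluding $i$ itself.

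\begin{prop}\label{monotone}
Let $i$ be a leaf of a regular system. Let $g$ be a continuous function of the variables $(x_j)_{j\neq i}$ and $(z_v)_{v\in\mathcal A(i)}$, increasing in each $x_j$ and decreasing in each $z_v$. Then
$$t\mapsto\E\Big[g\big((X_j)_{j\neq i},(s_v(X))_{v\in\mathcal A(i)}\big)\,\Big|\,X_i=t\Big]$$
is decreasing on $\RO$.
\end{prop}

\begin{proof}
We use induction on the number of vertices. If $i$ is the only leaf, the claim holds because each $s_v$ is an increasing function of $x_i$. So assume there are other leaves.

\medskip\noindent\emph{Case 1: the parent $v$ of $i$ is not the root.} Cut the tree at $v$. Let $B$ be the set of leaves below $v$ other than $i$, and let $C$ be the set of leaves not below $v$. Put
$$g_1(x_B,z)=\E^{\rm up}\Big[g\big(x_B,X_C,z,(s_u)_{u\in\mathcal A(v)}\big)\,\Big|\,X_v=z\Big].$$
This function is continuous, and increasing in $x_B$. It is decreasing in $z$: increasing the explicit argument $z$ decreases $g$, and increasing the value on which we condition decreases the expectation, by the inductive hypothesis for the upper system. The function in the statement equals
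$$t\mapsto\E^{\rm low}\big[g_1(X_B,s_v)\,\big|\,X_i=t\big].$$
It is decreasing by the inductive hypothesis for the lower system.

\medskip\noindent\emph{Case 2: $i$ is a child of the root.} Now $g$ is evaluated at $(X_j)_{j\neq i}$ and $S(X)$. If a contraction is possible, it does not involve $i$, and we conclude by induction. Assume that none is possible. If there is exactly one leaf other than $i$, it is a child of the root, and the claim is Lemma \ref{onedim} with $w=w_o$ and $a=f_i(t)$. Otherwise there are two siblings $j,k$ different from $i$.

For $t\geq0$ let $\eta_t(x_j,x_k)$ and $\gamma_t(x_j,x_k)$ be the integrals of $\rho$ and of $g\rho$, with $x_i=t$, with respect to $\prod_{l\neq i,j,k}\nu_l$. Let $\omega=\nu_j\otimes\nu_k$ and $Z_t=\int\eta_t\,d\omega$. Suppose the claim fails for some $t<t'$, and put
$$\eta=\eta_t,\qquad\sigma=\frac{\eta_{t'}}{Z_{t'}}-\frac{\eta_t}{Z_t},\qquad\tau=\frac{\gamma_{t'}}{Z_{t'}}-\frac{\gamma_t}{Z_t}.$$
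Then $\int\sigma\,d\omega=0$ and $\int\tau\,d\omega>0$.

To check $(\Theta)$, fix an interval $U\subset\Delta_k$. Consider the regular system obtained by deleting the leaf $i$, replacing $w_o$ by $w_o(f_i(t)+\cdot\,)$, and replacing $\nu_k$ by $\nu_k^U$. Denote its expectation by $\E'$ and its root sum by $S'$. Then
$$\frac{\int\eta_{t'}(x,y)\,d\nu_k^U(y)}{\int\eta_t(x,y)\,d\nu_k^U(y)}=\E'\big[h(S')\,\big|\,X_j=x\big],\qquad h(s)=\frac{w_o(f_i(t')+s)}{w_o(f_i(t)+s)}.$$
The function $h$ is decreasing, since $w_o$ is log-concave. By the inductive hypothesis, applied to the leaf $j$ of this smaller system, the ratio decreases in $x$. Hence so does $\theta(x,U)$. The roles of $j$ and $k$ are symmetric, so $(\Theta)$ holds.

Let $\nu$ be given by Lemma \ref{theta}. We have
$$\frac{\int\eta_{t'}\,d\nu}{Z_{t'}}=\frac{\int\eta_t\,d\nu}{Z_t}>0,\qquad\frac{\int\gamma_{t'}\,d\nu}{Z_{t'}}>\frac{\int\gamma_t\,d\nu}{Z_t},$$
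and therefore
$$\frac{\int\gamma_{t'}\,d\nu}{\int\eta_{t'}\,d\nu}>\frac{\int\gamma_t\,d\nu}{\int\eta_t\,d\nu}.$$
The two sides are the conditional expectations of $g$ given $X_i=t'$ and $X_i=t$ in the system where $j$ and $k$ are merged along $\nu$. This contradicts the inductive hypothesis.
\end{proof}

\section{Negative association}

Consider a regular system, and split its leaves into two sets $I$ and $J$. Let $F(x_I)$ be continuous and increasing. Let $G(x_J,z)$ be continuous, increasing in $x_J$ and decreasing in $z$. We write $F$ and $G$ also for the random variables $F(X_I)$ and $G(X_J,S(X))$. By Lemma \ref{approx}, Theorem \ref{main} will be proved once we show that, under (L),
\begin{equation}\label{goal}
\cov(F,G)\leq0.
\end{equation}
Proposition \ref{monotone} tells us that
\begin{equation}\label{reg}
\E[G\,|\,X_i=t]\ \ (i\in I)\quad\text{and}\quad\E[F\,|\,X_j=t]\ \ (j\in J)\quad\text{decrease in }t.
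\end{equation}

\subsection{Merging siblings}

The two lemmas of this subsection do not need (L).

\begin{lemma}\label{merge}
Suppose $\cov(F,G)>0$ and $j,k\in I$ are siblings. Then $j$ and $k$ can be merged, with the new leaf assigned to $I$, so that the covariance remains positive.
\end{lemma}

\begin{proof}
Let $c=\E G$. Let $\eta$, $\sigma$ and $\tau$ be the integrals of $\rho$, $(G-c)\rho$ and $F(G-c)\rho$ with respect to $\prod_{l\neq j,k}\nu_l$. With respect to $\nu_j\otimes\nu_k$, the integral of $\sigma$ is zero and that of $\tau$ is positive. The ratio $\theta(x,U)$ equals $\E[G\,|\,X_j=x]-c$, computed in the system with $\nu_k$ replaced by $\nu_k^U$. So $(\Theta)$ follows from (\ref{reg}). After merging along the measure given by Lemma \ref{theta} we have $\E G=c$ and $\E F(G-c)>0$.
\end{proof}

\begin{lemma}\label{positive}
In any regular system, $\cov(F(X),S(X))\geq0$ for every continuous increasing function $F$ of all the coordinates.
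\end{lemma}

\begin{proof}
This is (\ref{goal}) for $J=\emptyset$ and $G(z)=-z$. Take a counterexample with the fewest vertices. It admits no contraction, and by Lemma \ref{merge} it has no siblings. So it consists of the root and one leaf. But then $F$ and $S$ are increasing functions of one variable, and their covariance is non-negative.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Suppose that (L) holds and (\ref{goal}) fails. By repeated use of Lemma \ref{merge} we may assume that no two leaves in $I$ are siblings.

\medskip\noindent\emph{Step 1: a minimal box.} Let $\delta=\cov(F,G)>0$. For a box $Q=\prod U_l\subset\prod\Delta_l$, possibly degenerate, let $\cov_Q$ be the covariance of $F$ and $G$ in the system with the measures $\nu_l^{U_l}$. It depends continuously on the endpoints of the intervals $U_l$. Hence among the boxes with $\cov_Q\geq\delta$ there is one with the smallest sum of side lengths. We pass to the system given by this box and keep the old notation. Now
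$$\cov(F,G)\geq\delta,\qquad\cov_Q<\delta\ \text{ for every proper sub-box }Q.$$

Let $i\in I$ and let $a$ be an interior point of $\Delta_i$. Put $r=\P(X_i\leq a)\in(0,1)$, and let the subscripts $-$ and $+$ denote conditioning on $X_i\leq a$ and on $X_i\geq a$. We have
\begin{align*}
\cov(F,G)={}&r\cov_-(F,G)+(1-r)\cov_+(F,G)\\
&+r(1-r)(\E_+F-\E_-F)(\E_+G-\E_-G).
\end{align*}
The first two terms add up to less than $\delta$, so the last term is positive. By (\ref{reg}), $\E_+G\leq\E_-G$. Therefore $\E_+F<\E_-F$, that is, $\cov(F,\1_{\{X_i>a\}})<0$. Integrating in $a$ with respect to $dh(a)$, we find that for $i\in I$ and every continuous strictly increasing $h$,
\begin{equation}\label{leafneg}
\cov(F,h(X_i))\leq0,\quad\text{with strict inequality unless $\Delta_i$ is a point.}
\end{equation}
At least one $\Delta_i$ with $i\in I$ is not a point, since otherwise $F$ would be constant.

\medskip\noindent\emph{Step 2: the blocks.} Call a vertex \emph{high} if it is the root or has a grandchild. The parent of a high vertex is high. Let $\mathcal B$ be the set of vertices which are not high but have a high parent. Each $b\in\mathcal B$ is a leaf, or an inner vertex whose children are all leaves. Define the \emph{block} of $b$ to be $\{b\}$ in the first case and the set of its children in the second. The blocks partition the leaves, and each of them contains at most one element of $I$. By (L),
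\begin{equation}\label{decomp}
S=\sum_{b\in\mathcal B}c_b\,f_b(s_b)\qquad\text{for some constants }c_b>0.
\end{equation}
We claim that for each $b\in\mathcal B$
\begin{equation}\label{blockneg}
\cov\big(F,f_b(s_b)\big)\leq0,
\end{equation}
with strict inequality if the block contains a leaf $i\in I$ for which $\Delta_i$ is not a point.

If $b$ is a leaf in $I$, this is (\ref{leafneg}). If $b$ is a leaf in $J$, it follows from (\ref{reg}) and Chebyshev's inequality. So let $b$ be inner, and cut the tree at $b$.

Suppose first that the block does not meet $I$. Given the coordinates in the block, the conditional expectation of $F$ is a function of $s_b$. This function is decreasing, by Proposition \ref{monotone} for the upper system. Chebyshev's inequality gives (\ref{blockneg}).

Now suppose that the block contains the leaf $i\in I$. Given the coordinates in the block, the conditional expectation of $F$ is $\varphi(X_i,s_b)$, where
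$$\varphi(x,z)=\E^{\rm up}\big[F(x,X_{I\setminus\{i\}})\,\big|\,X_b=z\big].$$
Again $\varphi$ is decreasing in $z$. Applying Chebyshev's inequality conditionally on $X_i$, we get $\cov(F,f_b(s_b)\,|\,X_i)\leq0$. Hence
$$\cov\big(F,f_b(s_b)\big)\leq\cov\big(F,h(X_i)\big),\qquad\text{where }h(t)=\E\big[f_b(s_b)\,\big|\,X_i=t\big].$$
Since $b$ is an ancestor of $i$, Proposition \ref{monotone} shows that the conditional law of $f_b(s_b)$ given $X_i=t$ increases stochastically with $t$. These laws are distinct. Indeed, as $\rho>0$, the smallest point of the support is
$$f_b\Big(f_i(t)+\sum_{j}f_j(\min\Delta_j)\Big),$$
where $j$ runs over the other leaves in the block, and this is strictly increasing in $t$. So the continuous function $h$ is strictly increasing, and the claim follows from (\ref{leafneg}).

\medskip\noindent\emph{Step 3: conclusion.} At least one of the inequalities (\ref{blockneg}) is strict. Adding them with the weights from (\ref{decomp}), we obtain $\cov(F,S)<0$. This contradicts Lemma \ref{positive}. Thus (\ref{goal}) holds, which proves Theorem \ref{main}, and with it Theorems \ref{twolevel} and \ref{mixed}. \qed

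\end{document}
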